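\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Fixation at low density]{Fixation at low density for the Manna model, random organization and the conserved lattice gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Manna's original, non-abelian sandpile fixates at every density below one half, in every dimension. We prove corresponding bounds for the stochastic sandpile, random organization and the conserved lattice gas, and show that $n$ particles dispersed from one site of $\Z^d$ spread to a distance of order $n^{1/d}$.
\end{abstract}

\maketitle

\section{Introduction}

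In the \emph{Manna model} \cite{Manna}, each site of $\Z^d$ holds finitely many particles. A site holding two or more is unstable, and it topples by sending all of its particles to independent uniform neighbours. Either all unstable sites topple together in discrete rounds, or each one topples at rate one; we treat both versions. We also consider three relatives.
\begin{itemize}
\item The \emph{stochastic sandpile} \cite{Dhar} is the same, except that a toppling sends out only two particles, chosen uniformly at the site.
\item \emph{Random organization} \cite{CCGP} takes place in $\R^d$. Fix a bounded symmetric Borel set $K$ containing a neighbourhood of the origin. In each round, every particle that has another particle at a displacement in $K$ takes one independent step. The step has a symmetric, bounded, compactly supported density. For spheres of diameter $\sigma$ that move when they overlap, $K$ is the ball of radius $\sigma$. Other sets $K$ describe collisions under periodic shear.
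\item In the \emph{conserved lattice gas} \cite{RPV}, also called the facilitated exclusion process, each site of $\Z^d$ holds at most one particle. A particle is active if it has an occupied neighbour. At rate one, an active particle picks a uniform neighbour, and it jumps there if that site is empty.
\end{itemize}
For the two sandpiles we put $K=\{0\}$. We write $\vol$ for counting measure on $\Z^d$ and for Lebesgue measure on $\R^d$. On $\Z^d$ the initial occupation numbers are i.i.d.\ with mean $\mu$ and a finite exponential moment (Bernoulli for the lattice gas). On $\R^d$ we start from a Poisson process of intensity $\mu$.

A configuration is \emph{stable} if no jump is possible. The system \emph{fixates} if only finitely many jumps are ever made from each bounded set. These models are standard examples of an absorbing-state phase transition: simulations show fixation at low density and perpetual activity at high density \cite{VDMZ,RPV,CCGP}. The difficulty in proving this lies at low density, since a moving particle can set others in motion. In Theorems \ref{thm:main} and \ref{thm:gas} below we establish both phases for all four models, in every dimension.

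The rigorous theory has concentrated on the stochastic sandpile, which is abelian: its final state does not depend on the order of topplings. Rolla and Sidoravicius \cite{RS} proved that it fixates at low density on $\Z$, and Podder and Rolla \cite{PR} extended this to all $\mu<1/2$. For $d\ge2$, fixation at small densities was proved by Sidoravicius and Teixeira \cite{ST}, and again by Campailla, Forien and Taggi \cite{CFT}. The critical density of this model is also known to be below one \cite{HHRR,CFT}. All these proofs choose a convenient order of topplings and use monotonicity.

The other three models have neither property. In Manna's rule, for instance, a third particle leaves with the first two if it arrives just before they topple, and stays if it arrives just after. For the Manna model and for random organization we know of no earlier proof of fixation at any positive density. The lattice gas is well understood on $\Z$, where the threshold is $1/2$. For $d\ge2$ its frozen phase is studied numerically and heuristically in \cite{RPV,ERSS,GLS}, and we know of no earlier proof in a range comparable to the one below.

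Our argument has a parallel in Shellef's proof \cite{Shellef} that activated random walks stay active above density one, which adapts an idea of Lawler, Bramson and Griffeath \cite{LBG}. There, each walk is continued as a ghost after its particle stops. The number of true visits to the origin is then the number of visits by the complete walks minus the number by the ghosts, and both terms can be estimated with the Green function. This subtraction does not need the abelian property.

We consider the \emph{difference} of two particles. In the sandpiles this difference is a time-changed random walk, whatever the order of topplings. For $d\ge3$, the expected number of steps it takes from the origin is therefore the Green function at its initial value minus the expected Green function at its final value. A particle jumps only when one of its differences is at the origin, so summing over pairs bounds the number of jumps. Cooper, McDowell, Radzik, Rivera and Shiraga \cite{CMRRS} bounded jumps by pair meetings in this spirit, for finitely many particles. At positive density the sum over pairs diverges. We repair this by subtracting a neutralizing background, as is classical for Coulomb gases. The background is adapted to the initial configuration by a Calder\'on--Zygmund decomposition, which also makes the argument work for $d\le2$.

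We use one standard fact about the construction of the processes. Give each site its own Poisson clock when time is continuous. In the first three models, give each particle its own random walk, whose $s$th step it uses for its $s$th jump. Let $V_t(z)$ be the number of jumps made up to time $t$ from the \emph{cell} $z+[0,1)^d$, $z\in\Z^d$. Let $V_t^\Lambda(z)$ be the same number when the particles outside a cube $\Lambda$ are removed at time zero. For fixed $t$,
\begin{equation}\label{local}
\Prob\bigl[V_t(z)\ne V_t^\Lambda(z)\bigr]\to0
\quad\text{uniformly as }\operatorname{dist}(z,\Lambda^c)\to\infty.
\end{equation}
Indeed, a discrepancy travels a bounded distance in each round or clock ring, and the probability that a chain of $r$ successive nearby rings reaches $z$ by time $t$ is at most $(Ct)^r/r!$.

\section{Results}

We first settle the existence of the absorbing-state transition for the Manna model and for random organization. Let $\mu_{\max}$ be the supremum of the densities of $\Z^d$-stationary stable configurations. It equals $1$ for the sandpiles, and it is finite for random organization because $K$ contains a ball. The constants $C,c>0$ depend only on the model and the initial law.

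\begin{thm}\label{thm:main}
Let $d\ge1$, and consider the Manna model, the stochastic sandpile or random organization. If $\mu\vol(K)<1/2$, then $\E V_\infty(0)<\infty$, and so the system fixates almost surely. If $\mu>\mu_{\max}$, then almost surely it does not fixate.
\end{thm}

Thus both sandpiles fixate for $\mu<1/2$, and overlapping spheres fixate at volume fractions below $2^{-d-1}$, whatever the step size. For the stochastic sandpile the new part is the constant $1/2$ for $d\ge2$. This constant is the exact threshold for Manna's rule on the complete graph \cite{CMRRS}. We do not prove that a single critical density separates the two phases of the non-abelian models.

\begin{proof}
Let $Pf(x)=\E f(x+Y)$, where $Y$ is one step, and let $\hat P(\xi)=\E\cos(\xi\cdot Y)$. Put $k=\mathbf 1_K$ and $T=[-\pi,\pi]^d$. Integrals over $\Z^d$ are sums.

\smallskip
\emph{Step 1: a Green function.} We construct even functions $g,h,b$ with
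\begin{equation}\label{kernel}
g=h-b,\qquad g-Pg=k,\qquad b(x)=\int_T(1-\cos\xi\cdot x)\,w(\xi)\,d\xi,
\end{equation}
where $|h(x)|\le C(1+|x|)^{-d-1}$ and $0\le w(\xi)\le C|\xi|^{-2}$. For any such $w$,
\[
Pb(x)-b(x)=\int_T\cos(\xi\cdot x)\,(1-\hat P(\xi))\,w(\xi)\,d\xi .
\]
On $\Z^d$ take $h=0$ and $w=(2\pi)^{-d}/(1-\hat P)$. Then $b$ is the usual potential kernel, and $Pb-b=k$.

On $\R^d$, we have $1-\hat P(\xi)\ge c\min(1,|\xi|^2)$, since the step has a density. Choose a smooth even $\chi$ with $0\le\chi\le1$, equal to $1$ near the origin and supported in $T\cap\{\hat k>0\}$. Take $w=(2\pi)^{-d}\chi\hat k/(1-\hat P)$. Then $Pb-b=k_0$, where $k_0$ is the Schwartz function with $\hat k_0=\chi\hat k$. Put $k_1=k-k_0$ and define $f$ by
\[
\hat f=\hat P^2\,\frac{(1-\chi)\hat k}{1-\hat P}.
\]
The fraction is smooth, and it is bounded together with each of its derivatives. The function $\hat P$ and its derivatives lie in $L^2$. Hence every derivative of $\hat f$ is integrable, so $f$ is continuous and decays faster than any power. The continuous integrable functions $f-Pf$ and $P^2k_1$ have the same Fourier transform, so they are equal. Thus $h=k_1+Pk_1+f$ satisfies $h-Ph=k_1$ everywhere, which gives \eqref{kernel}.

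\smallskip
\emph{Step 2: finitely many particles.} Fix $\mu'>\mu$ such that $\delta=\frac12-\mu'\vol(K)>0$. Start with $N$ particles at given positions. Let $\nu$ be a function of bounded support with $0\le\nu\le\mu'$ and $\int\nu=N$. It is the background, and it stays fixed. When the particles are at $x_1,\dots,x_N$, put
\[
H=\sum_{i<j}g(x_i-x_j)-\sum_i(g*\nu)(x_i)+\frac12\int\nu\,(g*\nu).
\]

A \emph{move} is a round, or a single toppling if time is continuous. In a move, a set $A$ of particles is selected without looking at the unused steps, and these particles jump independently. Each member of $A$ has another particle at a displacement in $K$, and $A$ is nonempty unless the configuration is stable.

Condition on the past and on $A$. If exactly one of $i,j$ lies in $A$, the expected change of $g(x_i-x_j)$ is $-k(x_i-x_j)$. If both do, it is
\[
(P^2g-g)(x_i-x_j)=-(k+Pk)(x_i-x_j)\le-k(x_i-x_j).
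\]
At least $|A|/2$ pairs meet $A$ and have their difference in $K$, because each member of $A$ belongs to such a pair. For $i\in A$, the expected change of $-(g*\nu)(x_i)$ is $(k*\nu)(x_i)\le\mu'\vol(K)$. So the expected change of $H$ is at most $-\delta|A|$. If $H_n$ is the value of $H$ after $n$ moves and $J_n$ is the number of jumps made so far, then
\begin{equation}\label{super}
H_n+\delta J_n\quad\text{is a supermartingale.}
\end{equation}
Each term is integrable, since steps are bounded.

Let $\zeta$ be the signed measure consisting of a unit mass at each $x_i$ minus the background $\nu$. It has total mass zero, and $b(0)=0$. The contribution of $-b$ to $H$ is therefore $-\frac12\iint b(x-y)\,d\zeta\,d\zeta=\frac12\int_T|\hat\zeta|^2w$. Since $h$ is integrable and $\nu\le\mu'$,
\begin{equation}\label{split}
H=\frac12\int_T|\hat\zeta|^2w+\sum_{i<j}h(x_i-x_j)+O(N).
\end{equation}
In particular $H\ge-CN^2$ always. By \eqref{super}, $\E J_\infty<\infty$, so the system reaches a stable configuration almost surely. In a stable configuration the particles are at least a fixed distance apart, so $\sum_{j\ne i}|h(x_i-x_j)|\le C$ for each $i$. Thus the final value of $H$ is at least $-CN$. Fatou's lemma and \eqref{super} now give
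\begin{equation}\label{finite}
\delta\,\E J_\infty\le H_0+CN.
\end{equation}

\smallskip
\emph{Step 3: the background.} Let $L$ be a power of two and $\Lambda=[0,L)^d$. Keep only the particles of the random initial configuration that lie in $\Lambda$, and let $N$ be their number. Call a dyadic cube of side $\ell\ge1$ \emph{light} if it contains at most $\mu'\ell^d$ particles. By Chernoff's bound, a given cube fails to be light with probability at most $e^{-c\ell^d}$. Let $F$ be the event that $\Lambda$ is light.

On $F$, partition $\Lambda$ as follows. Starting from $\Lambda$, split a cube of side at least $2$ into its $2^d$ children whenever all the children are light. This ends with a partition into light cubes $Q$, of side $\ell_Q$ and containing $N_Q$ particles. Put $\nu=N_Q/\ell_Q^d$ on $Q$, and $\nu=0$ outside $\Lambda$. Then $0\le\nu\le\mu'$ and $\int\nu=N$. A cube of the partition with $\ell_Q\ge2$ has a child that is not light, so
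\begin{equation}\label{cubes}
\E\Bigl[\sum_Q\ell_Q^{2d+2};F\Bigr]
\le L^d+\sum_{\ell=2,4,\dots,L}(L/\ell)^d\,\ell^{2d+2}\,2^de^{-c\ell^d}\le CL^d.
\end{equation}

For $x,y\in Q$ we have
\[
e^{-i\xi\cdot x}-e^{-i\xi\cdot y}=-i\,\xi\cdot(x-y)\int_0^1e^{-i\xi\cdot(y+s(x-y))}\,ds.
\]
Average over $y\in Q$ and sum over the particles $x\in Q$. This shows that at time zero $\hat\zeta(\xi)=-i\,\xi\cdot\hat\Theta(\xi)$, where $\Theta=\sum_Q\Theta_Q$ and $\Theta_Q$ is a vector measure on the solid cube $Q\subset\R^d$ of total variation at most $\sqrt d\,\ell_QN_Q$.

Fix a smooth $\psi$ supported in the unit ball with $|\hat\psi|\ge1$ on $T$. At any point at most $3^d$ of the functions $\Theta_Q*\psi$ are nonzero. By the bound on $w$ and Plancherel's theorem,
\[
\int_T|\hat\zeta|^2w\le C\int_T|\hat\Theta|^2\le C\|\Theta*\psi\|_2^2
\le C\sum_Q\|\Theta_Q*\psi\|_2^2\le C\sum_Q\ell_Q^{2d+2}.
\]
Also $\E\sum_{i<j}|h(x_i-x_j)|\le CL^d$ at time zero, since either $h=0$ or the configuration is Poisson. Together with \eqref{split} and \eqref{cubes}, this gives
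\begin{equation}\label{initial}
\E[H_0;F]\le CL^d.
\end{equation}

\smallskip
\emph{Step 4: infinite volume.} Fix $t$. On $F$ we use \eqref{finite} and \eqref{initial}. Off $F$ we use that each particle makes on average at most $t$ jumps by time $t$, and that $\E[N;F^c]=o(L^d)$. Hence
\[
\sum_{z\in\Lambda\cap\Z^d}\E V_t^\Lambda(z)\le CL^d+t\cdot o(L^d).
\]
Replace $V_t^\Lambda(z)$ by its minimum with a fixed number $M$, divide by $L^d$, and let $L\to\infty$. By \eqref{local} and translation invariance, $\E\min(V_t(0),M)\le C$. The constant depends on neither $M$ nor $t$, so $\E V_\infty(0)\le C$.

\smallskip
\emph{Step 5: high density.} This part follows the idea of Amir and Gurel-Gurevich \cite{AG}. Fixation is a shift-invariant event of an i.i.d.\ field, so it has probability zero or one. Suppose it has probability one. We show that $\mu\le\mu_{\max}$.

Let $n_0$ be the initial number of particles in the cell of the origin, and let $\beta$ be the expected number of these that jump infinitely often. Let $Y_s$ be the number of particles that make an $s$th jump and land in that cell with it. By translation invariance, $\E Y_s\ge\beta$.

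Let $Z_s\ge Y_s$ be the number of particles whose complete walk, ghost part included, is in that cell after $s$ steps. Then $\E Z_s=\mu$, and $Z_s$ is a sum of independent contributions from the starting cells. Each contribution is at most the initial number of particles in its cell, so translation invariance gives $\E Z_s^2\le\mu^2+\E n_0^2$. By the Cauchy--Schwarz inequality, $\Prob[Y_s>0]\ge c\beta^2$ for every $s$. So with probability at least $c\beta^2$, infinitely many jumps land in the cell. Steps are bounded, so fixation forces $\beta=0$.

Every particle therefore has a final position. By translation invariance, the final positions form a stationary configuration of density $\mu$. By fixation it is the local limit of the process, so it is stable. Hence $\mu\le\mu_{\max}$.
\end{proof}

In the lattice gas, exclusion gives individual particles a drift. These drifts cancel in the sum over particles, by the gradient property of the model (see \cite{ERSS}).

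\begin{thm}\label{thm:gas}
Consider the conserved lattice gas on $\Z^d$, $d\ge1$. If $\mu<1/(2d)$, then $\E V_\infty(0)<\infty$, and so the system fixates almost surely. If $1/2<\mu<1$, then almost surely it does not fixate.
\end{thm}

For $d=1$ the two bounds meet at the known threshold.

\begin{proof}
Fix $\mu<\mu'<1/(2d)$. Take the lattice kernel $g=-b$ of Step 1, and define $\nu$, $\zeta$ and $H$ for a finite system as in Step 2. Then
\[
H=\tfrac12\sum_x\zeta(x)\phi(x)\ge0,\qquad \phi=g*\zeta,\qquad P\phi-\phi=-\zeta.
\]
We have $g(0)=0$, and by symmetry $g=-1$ at the neighbours of the origin. So a jump from $x$ to a neighbour $y$ changes $H$ by $\phi(y)-\phi(x)+1$. The drift of $H$ is
\[
\frac1{2d}\sum_{x\text{ active}}\ \sum_{y\sim x,\ y\text{ empty}}\bigl(\phi(y)-\phi(x)+1\bigr).
\]
Two adjacent particles are both active. Adding the terms $\phi(y)-\phi(x)$ with $y$ occupied therefore does not change the sum, because they cancel in pairs. An active particle has at most $2d-1$ empty neighbours, and $\zeta(x)=1-\nu(x)$ at its site. The drift is thus at most
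\[
\sum_{x\text{ active}}\Bigl(-\zeta(x)+\frac{2d-1}{2d}\Bigr)
\le-\Bigl(\frac1{2d}-\mu'\Bigr)\,\#\{\text{active particles}\}.
\]
The total jump rate is at most the number of active particles. By Dynkin's formula and $H\ge0$, the expected total number of jumps is at most $H_0/(\frac1{2d}-\mu')$. This replaces \eqref{finite}, and Steps 3 and 4 apply unchanged.

Now let $1/2<\mu<1$, and suppose that fixation has positive probability, hence probability one. The limiting configuration is stable and ergodic, and it has density $\mu$ by bounded convergence. Two given adjacent sites are both occupied with probability at least $2\mu-1>0$. But a stable configuration containing two adjacent particles is full, since every neighbour of an active particle must be occupied and is then active too. By ergodicity the limit is full almost surely, which contradicts $\mu<1$.
\end{proof}

Finally, start the Manna model with $n$ particles at the origin and none elsewhere. In discrete time this is the \emph{dispersion process} of \cite{CMRRS}. Let $D_n$ be the largest Euclidean distance from the origin ever reached by a particle. Frieze and Pegden \cite{FP} proved that $D_n$ has order $n$ on $\Z$. As far as we know, its order has remained open for every $d\ge2$.

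\begin{thm}\label{thm:point}
Let $d\ge1$ and $n\ge2$. Then $D_n\ge cn^{1/d}$ almost surely, and for all $R\ge2$,
\[
\Prob[D_n\ge R]\le C\,\frac n{R^d}+C\,\frac{(\log R)^6}{R}.
\]
In particular, $D_n/n^{1/d}$ is tight and bounded away from zero.
\end{thm}

\begin{proof}
By Step 2 the process stops, with its particles on $n$ distinct sites. This gives the lower bound. For the upper bound we may assume that $R$ is large and $n\le R^d$. Time is counted in moves. Stop the process after the first move in which a particle reaches distance at least $R$. Let $\mathcal N(r)$ be the number of particles that reach distance at least $r$ in the stopped process.

Let $G(x)$ be the expected number of visits to $x$ by simple random walk from the origin before it leaves $B=\{|x|<3R\}$. Then $G$ is even, and $G-PG=\mathbf 1_{\{0\}}$ on $B$. For $x\in B\setminus\{0\}$, standard estimates \cite[Chapters 4 and 6]{LL} bound $G(x)$ by $CR$ if $d=1$, by $C(1+\log(3R/|x|))$ if $d=2$, and by $C|x|^{2-d}$ if $d\ge3$. We need only the consequences
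\[
0\le G\le G(0)\le CR,\qquad G(x)\le CR\,|x|^{1-d}\quad(x\ne0).
\]
We claim that for $r\ge0$, $m\ge1$ and $1\le a\le R$,
\begin{equation}\label{shell}
\E\bigl[\mathcal N(r+6a);\ \mathcal N(r)\le m\bigr]
\le Cm\Bigl(\frac{mR}{a^{d+1}}+\frac{R\log R}{a^2}\Bigr).
\end{equation}

To prove this, mark the first $\lfloor m\rfloor$ particles to reach distance at least $r$, each at the time it does so, breaking ties by label. Stop the process also after the first move at which more than $m$ particles have reached that distance. This changes nothing on the event $\mathcal N(r)\le m$. Let $M_t$ be the set of marked particles at time $t$, and put
\[
S=\{x\in\Z^d:r+a+1\le|x|\le R+1\}.
\]
A particle has $|x_j|<r+1$ when it is marked. At that moment $G(x-x_j)\le\gamma$ for all $x\in S$, where $\gamma=CRa^{1-d}$.

We first bound the potential $\phi_t(x)=\sum_{j\in M_t}G(x-x_j)$ for $x\in S$. The process
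\[
\Bigl(1+\frac\gamma{G(0)}\Bigr)^{m-|M_t|}\prod_{j\in M_t}\Bigl(1+\frac{G(x-x_j)}{G(0)}\Bigr)
\]
is a supermartingale. Indeed, simultaneous jumps are independent, $G$ is superharmonic on $B$, and marking a particle replaces one factor by another that is no larger. Its initial value is at most $e^{m\gamma/G(0)}$. It is always at least $2^{\phi_t(x)/G(0)}$, because $1+s\ge2^s$ on $[0,1]$. Put
\[
\Phi=2m\gamma+2(d+2)G(0)\log R.
\]
The maximal inequality gives $\Prob[\sup_t\phi_t(x)>\Phi]\le R^{-d-2}$. So outside an event $\mathcal B$ of probability at most $CR^{-2}$, we have $\phi_t(x)\le\Phi$ for all $t$ and all $x\in S$.

Next consider a marked particle $i$ at the first time $t_i$ at which $|x_i|\ge r+2a+2$. Let $y_i\in S$ be its position then. Suppose that $\phi_{t_i}(y_i)\le\Phi$, which is known at time $t_i$. Follow the particle until $|x_i-y_i|\ge a$, or until the process is stopped. Throughout this period $x_i\in S$. Consider
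\[
\sum_{j\in M_t\setminus\{i\}}G(x_i-x_j)+\gamma\,(m-|M_t|)+|x_i-y_i|^2.
\]
As in Step 2, each term $G(x_i-x_j)$ has nonpositive drift, and marking a particle does not increase the expression. If $i$ jumps, the last term has drift $1$. But then another particle $j$ shares the site of $i$. That particle has reached distance $r$, so it is marked, and $G(x_i-x_j)$ has drift at most $-1$. The expression is therefore a nonnegative supermartingale, started from at most $\Phi+m\gamma$. So the conditional probability that $|x_i-y_i|$ reaches $a$ is at most $(\Phi+m\gamma)/a^2$.

Since $|y_i|<r+2a+3\le r+5a$, particle $i$ cannot reach distance $r+6a$ unless this happens. At most $m$ particles are marked, so the left side of \eqref{shell} is at most
\[
m\,\frac{\Phi+m\gamma}{a^2}+m\,\Prob[\mathcal B].
\]
This proves \eqref{shell}.

Now put $m_k=n2^{-k}$, $a_k=R/(12(k+1)^2)$, $r_0=0$ and $r_{k+1}=r_k+6a_k$, so that $r_k<R$ for all $k$. Let $k_*$ be the first $k$ with $m_k<1$. Then $k_*\le C\log R$, and $a_k\ge1$ for $k<k_*$ because $R$ is large. By \eqref{shell} and Markov's inequality, for $k<k_*$,
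\[
\Prob\bigl[\mathcal N(r_k)\le m_k,\ \mathcal N(r_{k+1})>m_{k+1}\bigr]
\le C\,\frac n{R^d}\,2^{-k}(k+1)^{2d+2}+C\,\frac{(k+1)^4\log R}{R}.
\]
We have $\mathcal N(r_0)=m_0$. If none of these events occurs, then $\mathcal N(r_{k_*})=0$, and so $D_n<R$. Summing over $k<k_*$ gives the stated bound.
\end{proof}

\end{document}
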